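\documentclass[11pt,a4paper,reqno,oneside]{amsart}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The effective Hamiltonian for the Robin Laplacian]{A short derivation of the effective Hamiltonian for the Robin Laplacian with a large parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pankrashkin and Popoff proved that the $j$th eigenvalue of the Laplacian with the boundary condition $\partial u/\partial n=\alpha u$ behaves, as $\alpha\to+\infty$, like
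\[
-\alpha^2+E_j(-\Delta_S-\alpha K),
\]
where $-\Delta_S$ is the Laplace--Beltrami operator of the boundary and $K$ is the sum of the principal curvatures. Their error is $\cO(\log\alpha)$ for $C^2$ boundaries, and $\cO(1)$ for $C^3$ boundaries on which $K$ attains its supremum. We prove both statements by one short argument, based on an integration by parts and the min-max principle. It covers the same class of possibly non-compact boundaries and gives the optimal error $\cO(1)$ already in the $C^2$ case.

\medskip

\centerline{\small{\it 2020 Mathematics Subject Classification}: 35P15, 35J05, 49R05.}
\end{abstract}

\maketitle

\section{Introduction}

Consider a domain $\Omega\subset\RR^\nu$, $\nu\ge2$, with boundary $S$ and outer unit normal $n$. For $\alpha>0$, the Robin Laplacian $Q^\Omega_\alpha$ is the self-adjoint operator in $L^2(\Omega)$ generated by the form
\[
q^\Omega_\alpha(u)=\int_\Omega|\nabla u|^2\,\dd x-\alpha\int_S u^2\,\dd S,\qquad u\in H^1(\Omega).
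\]
It acts as $-\Delta$ with the boundary condition $\partial u/\partial n=\alpha u$. All functions in this paper are real-valued. Since essential spectrum may be present, we describe the low-lying spectrum of a lower semibounded operator $Q$ with form $q$ by the min-max values
\begin{equation}\label{minmax}
E_j(Q):=\inf_{\substack{\Lambda\subset\cD(q)\\ \dim\Lambda=j}}\ \max_{0\ne u\in\Lambda}\frac{q(u)}{\|u\|^2},\qquad j\in\NN.
\end{equation}
Those lying below the essential spectrum are the eigenvalues of $Q$ there, counted with multiplicity. We are interested in $E_j(Q^\Omega_\alpha)$ as $\alpha\to+\infty$.

This limit arises in models of reaction and diffusion \cite{LOS} and of superconductivity \cite{GS}. On bounded $C^1$ domains the leading term is $-\alpha^2$ \cite{LZ,DK}. Corners change the picture, see \cite{LP,KOBP,P26}. For smoother domains the next term is proportional to $\alpha$ and to the maximal mean curvature, as shown in \cite{P13,EMP} in the plane and in \cite{PP15} in all dimensions. A full expansion for planar domains with a unique non-degenerate maximum of the curvature was found in \cite{HK}. Pankrashkin and Popoff \cite{PP} then reduced the problem, with no hypothesis on the maxima of the curvature, to a Schr\"odinger operator on $S$. Our purpose is to give a short proof of that reduction.

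We use their geometric setting. Let $L_s:=\dd n(s)$ be the shape operator on $T_sS$, let $\kappa_1(s),\dots,\kappa_{\nu-1}(s)$ be its eigenvalues, and put $K:=\kappa_1+\dots+\kappa_{\nu-1}$.

\begin{definition}[\cite{PP}]
A domain $\Omega$ with $C^2$ boundary is \emph{$C^2$-admissible} if:
\begin{itemize}
\item[(H1)] for some $\delta_0>0$, the map $\Phi(s,t):=s-tn(s)$ sends $S\times(0,\delta_0)$ diffeomorphically onto a subset of $\Omega$;
\item[(H2)] the principal curvatures $\kappa_i$ are bounded on $S$.
\end{itemize}
\end{definition}

Both conditions are automatic when $S$ is compact. The effective Hamiltonian $-\Delta_S-\alpha K$ is the operator in $L^2(S)$ given by the form $\int_S(|\nabla_s v|^2-\alpha Kv^2)\,\dd S$ on $H^1(S)$.

\begin{theorem}\label{thm}
Let $\Omega\subset\RR^\nu$, $\nu\ge2$, be $C^2$-admissible. For every $M>0$ there are $C,\alpha_0>0$ such that
\begin{equation}\label{main}
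\big|E_j(Q^\Omega_\alpha)+\alpha^2-E_j(-\Delta_S-\alpha K)\big|\le C
\end{equation}
for all $\alpha\ge\alpha_0$ and all $j\in\NN$ with $E_j(-\Delta_S-\alpha K)\le M\alpha$. In particular, for each fixed $j$,
\begin{equation}\label{fixed}
E_j(Q^\Omega_\alpha)=-\alpha^2+E_j(-\Delta_S-\alpha K)+\cO(1),\qquad\alpha\to+\infty.
\end{equation}
\end{theorem}

The second assertion follows from the first with $M=\|K\|_\infty+1$, because $E_j(-\Delta_S-\alpha K)\le E_j(-\Delta_S)+\alpha\|K\|_\infty$.

The main theorem of \cite{PP} is \eqref{fixed} with $\cO(\log\alpha)$ in place of $\cO(1)$. A second theorem there, with a separate proof, gives $\cO(1)$ if $S$ is $C^3$, the curvatures have bounded gradients, and $K$ attains its supremum. Theorem~\ref{thm} contains both. We are not aware of an earlier proof of \eqref{fixed} for $C^2$ boundaries.

\begin{rem}
The remainder in \eqref{fixed} cannot be replaced by $o(1)$. Let $\Omega$ be the exterior of the unit ball in $\RR^3$, so that $K\equiv-2$ and $E_1(-\Delta_S-\alpha K)=2\alpha$. For $\alpha>1$ the function $|x|^{-1}e^{-(\alpha-1)|x|}$ is a positive eigenfunction, hence the ground state, and $E_1(Q^\Omega_\alpha)=-\alpha^2+2\alpha-1$.
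\end{rem}

The proofs in \cite{PP} use Dirichlet--Neumann bracketing on a layer that shrinks as $\alpha$ grows, and asymptotics for the eigenvalues and eigenfunctions of operators on short intervals. Each function is decomposed along the transverse ground state, and the resulting cross terms are estimated one by one. Another proof, for bounded $C^3$ domains, is due to Kachmar, Keraval and Raymond \cite{KKR}, following the planar work \cite{HKR}. It combines Agmon estimates with a Born--Oppenheimer projection onto a curvature-dependent transverse ground state. It applies to all eigenvalues below $-\varepsilon\alpha^2$, a wider range than that of \eqref{main}, but it differentiates the curvature.

We use no bracketing, no Agmon estimates and no transverse eigenvalue problem. On a layer of fixed width $\delta$, we write the boundary term as a volume integral with the weight $\chi(t)=1-t^2/\delta^2$. This produces the potential $-\alpha K$, an error $\cO(\alpha t)$, and a sum of squares. One of the squares contributes the potential $\alpha^2t^2/\delta^2$, which absorbs the error up to a constant. For the lower bound we make the \emph{trace} of the test function orthogonal to the low modes of $-\Delta_S-\alpha K$. These modes then do not feel the attractive boundary term, and there are no cross terms to estimate.

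Several ingredients are borrowed. Tubular coordinates and product test functions are used as in \cite{PP15,PP}, and an exponential profile with a fixed cut-off appears in \cite{KP}. Passing from a boundary integral to a volume integral by extending the normal field is the usual proof of the trace inequality \cite[Section~1.5]{Gr}. Such fields also serve in \cite{GKLP} to compare the Dirichlet-to-Neumann map with $-\Delta_S$. Completing the square is a form of the classical ground state substitution, and imposing conditions on the trace is in the spirit of the duality between Robin and Dirichlet-to-Neumann eigenvalues, see e.g.\ \cite{BKL}. Our contribution is to combine the quadratic weight with the spectral projection of the effective operator.

Section~\ref{sec-aux} contains three one-dimensional inequalities, and Section~\ref{sec-red} the integration by parts. The two halves of \eqref{main} are proved in Sections~\ref{sec-up} and~\ref{sec-low}. None of the results cited above is used in the proof.

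\section{Auxiliary estimates in one variable}\label{sec-aux}

Let $\alpha,\delta>0$ and $\chi(t):=1-t^2/\delta^2$. For a real Hilbert space $\cH$ and $f\in H^1\big((0,\delta);\cH\big)$ set
\begin{equation}\label{squares}
\begin{aligned}
D(f)&:=\|f'\|^2+2\alpha\chi\langle f,f'\rangle+\alpha^2\|f\|^2\\
&\phantom{:}=\chi\|f'+\alpha f\|^2+\frac{t^2}{\delta^2}\big(\|f'\|^2+\alpha^2\|f\|^2\big)\ge0,
\end{aligned}
\end{equation}
and $N(f):=\int_0^\delta D(f)\,\dd t$.

\begin{lemma}\label{lem}
The form $N$ has the following properties.
\begin{itemize}
\item[(a)] $N(f)\ge\alpha^2\delta^{-2}\int_0^\delta t^2\|f\|^2\,\dd t$.
\item[(b)] If $P$ is an orthogonal projection in $\cH$ and $Pf(0)=0$, then $N(f)\ge\alpha^2\int_0^\delta\|Pf\|^2\,\dd t$.
\item[(c)] If $\alpha\delta\ge1$ and $\psi(t):=(1-t/\delta)e^{-\alpha t}$, then $N(\psi v)\le2\alpha^{-1}\delta^{-2}\|v\|^2$ for all $v\in\cH$.
\end{itemize}
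\end{lemma}

\begin{proof}
The second line of \eqref{squares} gives (a). It also gives $N(f)\ge N(w)$ for $w:=Pf$. We compute $N(w)$ from the first line, integrating $2\langle w,w'\rangle=(\|w\|^2)'$ by parts. Since $w(0)=0$, $\chi(\delta)=0$ and $\chi'\le0$,
\[
N(w)=\int_0^\delta\Big(\|w'\|^2+(\alpha^2-\alpha\chi')\|w\|^2\Big)\dd t\ge\alpha^2\int_0^\delta\|w\|^2\,\dd t,
\]
which is (b). For (c), we have $\psi'+\alpha\psi=-\delta^{-1}e^{-\alpha t}$ and $|\psi'|\le2\alpha e^{-\alpha t}$, so that
\[
N(\psi v)\le\frac{\|v\|^2}{\delta^2}\int_0^\infty(1+5\alpha^2t^2)e^{-2\alpha t}\,\dd t=\frac{7\|v\|^2}{4\alpha\delta^2}.\qedhere
\]
\end{proof}

\section{Reduction to a boundary layer of fixed width}\label{sec-red}

\subsection{Tubular coordinates}
The differential of $\Phi$ acts as $I-tL_s$ on $T_sS$ and sends $\partial_t$ to $-n(s)$. Writing $u$ also for $u\circ\Phi$, we therefore have, for small $t$,
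\[
\dd x=\varphi\,\dd S\,\dd t,\qquad|\nabla u|^2=\big|(I-tL_s)^{-1}\nabla_su\big|^2+(\partial_tu)^2,
\]
where $\varphi(s,t):=\prod_i\big(1-t\kappa_i(s)\big)$. By (H2), the numbers $\varphi$ and $\varphi\,(1-t\kappa_i)^{-2}$ are $1+\cO(t)$ uniformly in $s$. Hence we can fix $c>0$ and then $\delta\in(0,\delta_0)$, with $c\delta\le\frac12$, such that
\begin{equation}\label{metric}
|\varphi-1|\le ct,\qquad\Big|\varphi\,\big|(I-tL_s)^{-1}\xi\big|^2-|\xi|^2\Big|\le ct|\xi|^2
\end{equation}
for all $s\in S$, $t\in[0,\delta]$ and $\xi\in T_sS$. The product $\chi\varphi$ is a polynomial in $t$ with bounded coefficients which begins with $1-Kt$. Thus, for some $c_1>0$,
\begin{equation}\label{deriv}
\big|\partial_t(\chi\varphi)+K\big|\le c_1t\quad\text{on }\Sigma:=S\times(0,\delta).
\end{equation}
The constants $c$, $c_1$ and $\delta$ depend only on $\Omega$.

From now on $\cH=L^2(S)$, and $\|\cdot\|$ denotes its norm. Let $u\in H^1(\Omega)$. By \eqref{metric} we have $u\in H^1(\Sigma)$. So the function $t\mapsto u(t):=u(\cdot,t)$ belongs to $H^1\big((0,\delta);L^2(S)\big)$ and to $L^2\big((0,\delta);H^1(S)\big)$, and $u(0)$ is the trace of $u$ on $S$. As $\varphi\ge\frac12$,
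\begin{equation}\label{norm}
\int_0^\delta\|u(t)\|^2\,\dd t\le2\|u\|^2_{L^2(\Omega)}.
\end{equation}

\subsection{A two-sided estimate for the quadratic form}
In proving Theorem~\ref{thm} we may enlarge $M$, so we assume $M\ge\|K\|_\infty$. For the rest of the paper, $\alpha$ and $j$ satisfy
\[
\alpha\ge\alpha_0:=\max\{8M,1/\delta\},\qquad\mu:=E_j(-\Delta_S-\alpha K)\le M\alpha.
\]
Since $-\Delta_S-\alpha K\ge-M\alpha$, we have $|\mu|\le M\alpha$. Put $\Omega_\delta:=\Phi(\Sigma)$ and
\begin{align*}
b(v)&:=\int_S\big(|\nabla_sv|^2-(\alpha K+\mu)v^2\big)\dd S,&&v\in H^1(S),\\
J(u)&:=\int_{\Omega_\delta}\big(|\nabla u|^2+(\alpha^2-\mu)u^2\big)\dd x-\alpha\int_Su^2\,\dd S,&&u\in H^1(\Omega).
\end{align*}
Because $\mu\le\alpha^2$,
\begin{equation}\label{qJ}
q^\Omega_\alpha(u)+(\alpha^2-\mu)\|u\|^2_{L^2(\Omega)}\ge J(u),
\end{equation}
with equality if $u$ vanishes outside $\Omega_\delta$.

\begin{prop}\label{prop}
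Let $A:=c_1+3cM$. For every $u\in H^1(\Omega)$,
\begin{align}
J(u)&\le\frac32N(u)+\int_0^\delta\Big((1+ct)\,b\big(u(t)\big)+A\alpha t\|u(t)\|^2\Big)\dd t,\label{Jup}\\
J(u)&\ge\frac12N(u)+\int_0^\delta\Big((1-ct)\,b\big(u(t)\big)-A\alpha t\|u(t)\|^2\Big)\dd t.\label{Jlow}
\end{align}
\end{prop}

\begin{proof}
The function $\chi\varphi$ equals $1$ at $t=0$ and vanishes at $t=\delta$, so
\[
-\alpha\int_Su^2\,\dd S=\alpha\int_\Sigma\partial_t(\chi\varphi u^2)\,\dd S\,\dd t.
\]
Inserting this in the definition of $J$ gives
\begin{multline*}
J(u)=\int_\Sigma\Big\{\varphi\,\big[(\partial_tu)^2+2\alpha\chi u\,\partial_tu+\alpha^2u^2\big]\\
+\varphi\,\big|(I-tL_s)^{-1}\nabla_su\big|^2+\big(\alpha\,\partial_t(\chi\varphi)-\mu\varphi\big)u^2\Big\}\,\dd S\,\dd t.
\end{multline*}
The square bracket is non-negative by the scalar case of \eqref{squares}, and its integral over $\Sigma$ is $N(u)$. Its coefficient $\varphi$ lies in $[\frac12,\frac32]$. By \eqref{metric}, the second term lies between $(1-ct)|\nabla_su|^2$ and $(1+ct)|\nabla_su|^2$. For the third term, \eqref{metric} and \eqref{deriv} give, with either sign,
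\begin{multline*}
\big|\alpha\,\partial_t(\chi\varphi)-\mu\varphi+(1\pm ct)(\alpha K+\mu)\big|\\
\le\alpha\big|\partial_t(\chi\varphi)+K\big|+|\mu|\,|\varphi-1|+ct\,|\alpha K+\mu|\le A\alpha t.
\end{multline*}
Both inequalities follow.
\end{proof}

\section{Proof of Theorem \ref{thm}: the upper bound}\label{sec-up}

By \eqref{minmax} there is a $j$-dimensional subspace $\Lambda\subset H^1(S)$ on which $b(v)\le\|v\|^2$. For $v\in\Lambda$ put $u(s,t):=\psi(t)v(s)$ in $\Omega_\delta$, with $\psi$ from Lemma~\ref{lem}(c), and $u:=0$ elsewhere. Since $\psi(\delta)=0$ and $\delta<\delta_0$, these functions form a $j$-dimensional subspace of $H^1(\Omega)$. By \eqref{Jup} and Lemma~\ref{lem}(c),
\[
J(u)\le\bigg(\frac{3}{\alpha\delta^2}+\int_0^\infty\Big(\frac32+A\alpha t\Big)e^{-2\alpha t}\,\dd t\bigg)\|v\|^2=\frac B\alpha\,\|v\|^2,
\]
where $B:=3\delta^{-2}+(3+A)/4$. For $0<t<1/(2\alpha)$ we have $t<\delta/2$, and hence $\psi(t)^2\ge1/(4e)\ge1/12$. So \eqref{norm} gives $\|v\|^2\le48\alpha\|u\|^2_{L^2(\Omega)}$, and $J(u)\le48B\|u\|^2_{L^2(\Omega)}$. Equality holds in \eqref{qJ} for these $u$, and \eqref{minmax} yields
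\begin{equation}\label{upper}
E_j(Q^\Omega_\alpha)+\alpha^2-\mu\le48B.
\end{equation}

\section{Proof of Theorem \ref{thm}: the lower bound}\label{sec-low}

Let $P$ be the spectral projection of $-\Delta_S-\alpha K$ for the open interval $(-\infty,\mu)$. Its rank is at most $j-1$, whether or not $\mu$ is an eigenvalue. Indeed, otherwise $b$ would be negative definite on a $j$-dimensional subspace, and \eqref{minmax} would give $E_j(-\Delta_S-\alpha K)<\mu$. Since $-\Delta_S-\alpha K-\mu\ge-2M\alpha$, the spectral theorem shows that
\begin{equation}\label{bP}
b(v)\ge-2M\alpha\|Pv\|^2,\qquad v\in H^1(S).
\end{equation}

Let $\Lambda\subset H^1(\Omega)$ be any $j$-dimensional subspace. The linear map $u\mapsto Pu(0)$ has rank less than $j$, so there is $u\in\Lambda\setminus\{0\}$ with $Pu(0)=0$. Apply \eqref{Jlow} to this $u$. We estimate $b$ by \eqref{bP}, one half of the term $\frac12N(u)$ by Lemma~\ref{lem}(b), and the other half by Lemma~\ref{lem}(a):
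\[
J(u)\ge\int_0^\delta\bigg[\Big(\frac{\alpha^2}4-2M\alpha\Big)\|Pu(t)\|^2+\Big(\frac{\alpha^2t^2}{4\delta^2}-A\alpha t\Big)\|u(t)\|^2\bigg]\dd t.
\]
The first coefficient is non-negative because $\alpha\ge8M$. The second equals
\[
\Big(\frac{\alpha t}{2\delta}-A\delta\Big)^2-A^2\delta^2\ge-A^2\delta^2.
\]
By \eqref{qJ} and \eqref{norm},
\[
q^\Omega_\alpha(u)+(\alpha^2-\mu)\|u\|^2_{L^2(\Omega)}\ge-2A^2\delta^2\|u\|^2_{L^2(\Omega)}.
\]
As $\Lambda$ was arbitrary, \eqref{minmax} gives
\begin{equation}\label{lower}
E_j(Q^\Omega_\alpha)+\alpha^2-\mu\ge-2A^2\delta^2.
\end{equation}
The constants in \eqref{upper} and \eqref{lower} depend only on $\Omega$ and $M$. This proves \eqref{main} with $C=\max\{48B,\,2A^2\delta^2\}$. \qed

\end{document}
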